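\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rm}{R}
\DeclareMathOperator{\diverg}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\D}{\slashed{D}}
\newcommand{\pd}{\slashed{\partial}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\na}{\nabla}
\newcommand{\vep}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bfm}{\mathbf m}
\newcommand{\cS}{\mathcal S}

\title[Energy quantization by an area inequality]{Energy quantization for the sigma model\\ with critical gravitinos by an area inequality}
\author{Claude}
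\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the energy identities of Jost, Wu and Zhu for the two-dimensional nonlinear sigma model with critical gravitinos. It rests on an elementary inequality, which bounds the area of a vector valued logarithmic potential by the square of the $L^1$ norm of its Laplacian. As a consequence, an amount $m<1$ of energy can be lost at a point or in a neck only if $m\le Cm^{3/2}$. This one estimate replaces small energy regularity, the energy gap theorem, the Pohozaev identity and the subdivision of necks. The gravitinos need only converge in $L^4$.
\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional nonlinear sigma models connect quantum field theory with the theory of harmonic maps. In the supersymmetric model of \cite{BDH,DZ}, a map from a surface is accompanied by a spinor field along the map, and the metric of the surface by a further field, the gravitino. A version with commuting fields was set up in \cite{Reg}. Its action is conformally invariant, so the energy of a sequence of solutions may concentrate. Jost, Wu and Zhu \cite{JWZ} proved that if the gravitinos are critical, then all the concentrated energy is carried by finitely many spheres. The purpose of this paper is to give a simpler proof of their theorem.

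We work in the setting of \cite{Reg,JWZ}. The domain $(M,g)$ is a closed oriented surface with a spin structure. On its real spinor bundle $S$, of rank four, Clifford multiplication is skew-symmetric and satisfies $X\cdot X\cdot s=-|X|^2s$. The target is a closed Riemannian manifold $N$, isometrically embedded in $\R^K$. The fields are a map $\phi\colon M\to N$, a vector spinor $\psi\in\Gamma(S\otimes\phi^*TN)$, and a gravitino $\chi=\chi^\al\otimes e_\al\in\Gamma(S\otimes TM)$. Here $(e_1,e_2)$ is a local oriented orthonormal frame, and repeated indices are summed. Let $Q$ be the orthogonal projection of $S\otimes TM$ onto the subbundle $\{e_\al\cdot\chi^\al=0\}$, and put
\[
 q=Q\chi=q^\al\otimes e_\al,\qquad \Pi=q^\al\otimes\phi_*e_\al .
\]
The curvature of $N$ defines a vector spinor $SR(\psi)$ and a function $\Rm(\psi)$ by
\[
 \langle SR(\psi),\zeta\rangle=R_{ijkl}\langle\zeta^i,\psi^k\rangle\langle\psi^j,\psi^l\rangle,
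 \qquad \Rm(\psi)=\langle SR(\psi),\psi\rangle .
\]
With $\D$ the Dirac operator of $S\otimes\phi^*TN$, the action is $\int_M L\dd vol_g$, where
\begin{equation}\label{L}
 L=|\dd\phi|^2+\langle\psi,\D\psi\rangle-4\langle\Pi,\psi\rangle-|q|^2|\psi|^2-\tfrac16\Rm(\psi).
\end{equation}
Its Euler--Lagrange equations in $(\phi,\psi)$, computed in \cite{Reg}, are
\begin{equation}\label{EL}
\begin{split}
 \tau(\phi)&=\tfrac12\Rm(\psi,e_\al\cdot\psi)\phi_*e_\al-\tfrac1{12}S\na R(\psi)+\diverg^\phi V,\\
 \D\psi&=|q|^2\psi+\tfrac13SR(\psi)+2\Pi .
\end{split}
\end{equation}
In the first line, $\diverg^\phi V$ is the covariant divergence of the $\phi^*TN$-valued vector field with components $V^\al=2\langle q^\al,\psi\rangle_S$. The two preceding terms are contractions of $R\otimes\psi\otimes\psi\otimes\dd\phi$ and of $\na R\otimes\psi^{\otimes4}$; their exact form will not matter. The gravitino is \emph{critical} if the action is also stationary in $\chi$. As $L$ contains no derivative of $\chi$, this means that at each point
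\begin{equation}\label{crit}
 2\langle s^\al\otimes\phi_*e_\al,\psi\rangle+\langle q,s\rangle|\psi|^2=0
 \qquad\text{for all $s=s^\al\otimes e_\al$ with $e_\al\cdot s^\al=0$.}
\end{equation}
A smooth solution $(\phi,\psi,\chi)$ of \eqref{EL} and \eqref{crit} will be called a \emph{critical triple}. Solutions of \eqref{EL} with $\chi=0$ are the \emph{Dirac-harmonic maps with curvature term}.

As in \cite{JWZ}, the smoothness of limits will come from the main theorem of \cite{Reg}. It plays no role in our estimates.

\begin{thm}[\cite{Reg}]\label{regularity}
Let $g$ and $\chi$ be smooth on the closed surface $M$. If $\phi\in W^{1,2}(M,N)$ and $\psi\in W^{1,4/3}(S\otimes\phi^*TN)$ satisfy \eqref{EL} in the sense of distributions, then they are smooth.
\end{thm}

Conformal invariance reduces all local questions to the Euclidean plane.

\begin{lemma}\label{conformal}
Let $g=e^{2u}g_0$, and identify the two spinor bundles isometrically by means of the frames $e_\al$ and $e^ue_\al$. The substitution
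$(\phi,\psi,\chi^\al,g)\mapsto(\phi,e^{u/2}\psi,e^{u/2}\chi^\al,g_0)$
preserves the products of $L$, $|\dd\phi|^2$, $|\psi|^4$ and $|\chi|^4$ with the volume form. It preserves critical triples and distributional solutions of \eqref{EL}.
\end{lemma}

\begin{proof}
We have $\D_g\psi=e^{-3u/2}\D_{g_0}(e^{u/2}\psi)$, see \cite{Hit}. Hence $|\psi|^4$, $|\chi|^4$, each term of \eqref{L} and each term of the first line of \eqref{EL} equals $e^{-2u}$ times its counterpart for $g_0$. In the second line of \eqref{EL} the common factor is $e^{-3u/2}$.
\end{proof}

On a Euclidean domain we use the standard frame and regard all fields as vector valued functions, with $\psi$ taking values in $\R^4\otimes\R^K$. We write $\na$ for the ordinary gradient and $\pd=e_\al\cdot\p_\al$. If $\II$ is the second fundamental form of $N$, then
\[
 \tau(\phi)=\Delta\phi-\II(\p_\al\phi,\p_\al\phi),\quad
 \diverg^\phi V=\diverg V-\II(\p_\al\phi,V^\al),\quad
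 \D\psi=\pd\psi-\II(\p_\al\phi,e_\al\cdot\psi).
\]
Thus \eqref{EL} becomes
\begin{equation}\label{flat}
 \Delta\phi=F+\diverg V,\qquad \pd\psi=G,
\end{equation}
where $F$ and $G$ are polynomials in $(\na\phi,\psi,\chi)$ whose coefficients are smooth functions of $\phi$. They are homogeneous of degrees $4$ and $3$ if $\na\phi$ is given weight $2$ and $\psi,\chi$ weight $1$. Therefore
\begin{equation}\label{growth}
 |F|+|G|^{4/3}\le C\rho,\qquad |V|\le C|\chi||\psi|,\qquad\text{where }\ \rho=|\na\phi|^2+|\psi|^4+|\chi|^4 .
\end{equation}
Throughout, $C$ denotes constants that depend only on $N\subset\R^K$.

The energies of the fields are
\[
 E(\phi)=\int_M|\dd\phi|^2\dd vol_g,\qquad E(\psi)=\int_M|\psi|^4\dd vol_g,\qquad E(\phi,\psi)=E(\phi)+E(\psi).
\]
The energy of a compactly supported spinor $\zeta\in W^{1,4/3}(\R^2)$ is controlled by the linear estimate
\begin{equation}\label{CZ}
 \|\zeta\|_{L^4}+\|\na\zeta\|_{L^{4/3}}\le C\|\pd\zeta\|_{L^{4/3}},
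\end{equation}
which follows from $\pd^2=-\Delta$, the boundedness of the Riesz transforms on $L^{4/3}$, and the Sobolev inequality \cite{Ste}. The analogous estimate for the map, of $\|\na u\|_{L^2}$ by $\|\Delta u\|_{L^1}$, is false. Our starting point is that it becomes true when energy is replaced by area. Let
\[
 \Gamma(x)=(\Gamma_1(x),\Gamma_2(x))=\frac{x}{2\pi|x|^2}
\]
be the gradient of the fundamental solution of $\Delta$.

\begin{thm}\label{area}
\textnormal{\textbf{(Area inequality.)}}
There is an absolute constant $c$ such that for all $f\in L^1(\R^2,\R^K)$,
\[
 \int_{\R^2}\big|(\Gamma_1*f)\wedge(\Gamma_2*f)\big|\dd x\le c\,\|f\|_{L^1}^2 .
\]
\end{thm}

The energy density of a map exceeds twice its area density by at most the modulus of its Hopf differential. In Section 2 we show that, for a critical triple, this differential is holomorphic up to spinor terms. In Section 3 we prove Theorem \ref{area} and deduce a superlinear bound for lost energy, which gives strong convergence away from finitely many points. In Section 4 the same bound is applied to necks, and an induction yields the main result.

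\begin{thm}\label{main}
\textnormal{\textbf{(Energy identities.)}}
There is $\vep=\vep(N)>0$ with the following property. Let $(\phi_k,\psi_k)$ solve \eqref{EL} on $M$ with smooth critical gravitinos $\chi_k$. Assume that $E(\phi_k,\psi_k)\le\Lambda<\infty$ and that $\chi_k$ converges in $L^4$ to a smooth $\chi$. Then a subsequence converges weakly in $W^{1,2}(M,N)\times L^4(S\otimes\R^K)$ to a smooth solution $(\phi,\psi)$ of \eqref{EL} with gravitino $\chi$. Along this subsequence, the blow-up set
\[
 \cS=\bigcap_{r>0}\Big\{p\in M\ \Big|\ \liminf_{k\to\infty}\int_{B_r(p)}|\dd\phi_k|^2+|\psi_k|^4\dd vol_g\ge\vep_0\Big\}
\]
is the same finite, possibly empty, set $\{p_1,\dots,p_I\}$ for all $\vep_0\in(0,\vep]$. At each $p_i$, rescaling produces finitely many smooth Dirac-harmonic maps with curvature term $(\sigma_i^l,\xi_i^l)$ from $\sph^2$ to $N$, $1\le l\le L_i$, of positive energy, such that
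\[
 \lim_{k\to\infty}E(\phi_k)=E(\phi)+\sum_{i=1}^I\sum_{l=1}^{L_i}E(\sigma_i^l),\qquad
 \lim_{k\to\infty}E(\psi_k)=E(\psi)+\sum_{i=1}^I\sum_{l=1}^{L_i}E(\xi_i^l).
\]
\end{thm}

In \cite{JWZ} the gravitinos converge in $W^{1,4/3}$. This space embeds in $L^4$, so Theorem \ref{main} contains the theorem proved there.

Energy identities were obtained for harmonic maps in \cite{Jos,DT,Par}, for Dirac-harmonic maps in \cite{CJLW,Zha}, and with the curvature term in \cite{JLZ}. The proof in \cite{JWZ} follows this line. It develops small energy regularity, an energy gap and a Pohozaev identity, compares the map with piecewise harmonic radial functions on a subdivided neck, and refers to \cite{DT} for the case of several bubbles. Another approach, for systems with antisymmetric potentials, uses Lorentz space estimates on annuli \cite{LR,LS}. We need none of these tools, and we use no result of \cite{JWZ}.

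Several ideas below have precedents. The holomorphic differential is that of \cite{JWZ}, see also \cite{Sym}; we only derive it more briefly. Controlling necks through their area is classical for pseudo-holomorphic curves and harmonic maps \cite{PW,Par}, and our choice of the blow-up scale is of the kind made there. The use of a superlinear inequality to confine a loss of compactness to atoms is due to Lions \cite{Lio}. Recently Liu, Yang and You \cite{LYY} obtained a bound of the same form as \eqref{loss} for almost semicalibrated maps, from the Federer--Fleming inequality. Theorem \ref{area} is a parametric relative of the Michael--Simon inequality \cite{MS} that does not require conformality. Related bounds for signed integrals of scalar functions appear in \cite{MSh,Sto}. Its proof symmetrizes a kernel, as in the work of Delort and Schochet on the Euler equations \cite{Del,Sch}, and leads to the integral that gives the area of the amoeba of a line \cite{PR}.

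\section{Critical gravitinos and the Hopf differential}

On a Euclidean domain, the Hopf differential of $\phi$ has the coefficient
\[
 H=|\p_1\phi|^2-|\p_2\phi|^2-2i\langle\p_1\phi,\p_2\phi\rangle .
\]
The next proposition is the only place where \eqref{crit} is used.

\begin{prop}\label{hopf}
For every critical triple on an open subset of $\R^2$ there is a holomorphic function $T$ such that
\begin{equation}\label{TH}
 |T-H|\le C|\psi|\big(|\na\psi|+|\chi||\na\phi|\big).
\end{equation}
\end{prop}

\begin{proof}
Since $\psi$ is tangent to $N$ and $\pd\psi-\D\psi$ is normal, we may replace $\D$ by $\pd$ in \eqref{L}. Then $L$ is a function of $U=(\phi,\psi,\chi)$ and $\na U$ that does not depend explicitly on $x$. Its Noether tensor is
\[
 \Theta_{\al\be}=\frac{\p L}{\p(\p_\al U)}\,\p_\be U-L\delta_{\al\be}
 =2\langle\p_\al\phi,\p_\be\phi\rangle+\langle\psi,e_\al\cdot\p_\be\psi\rangle-4\langle q^\al\otimes\p_\be\phi,\psi\rangle-L\delta_{\al\be}.
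\]
For a smooth compactly supported vector field $Y$, the variation $U(x+tY(x))$ keeps $\phi$ in $N$ and $\psi$ tangent to $N$. The derivative of the action at $t=0$ is $\int\Theta_{\al\be}\,\p_\al Y^\be\dd x$. It vanishes because the action is stationary in all three fields. Hence $\p_\al\Theta_{\al\be}=0$.

By the second line of \eqref{EL}, and then \eqref{crit} with $s=q$,
\begin{align*}
 \Theta_{11}+\Theta_{22}&=-\langle\psi,\D\psi\rangle+4\langle\Pi,\psi\rangle+2|q|^2|\psi|^2+\tfrac13\Rm(\psi)\\
 &=2\langle\Pi,\psi\rangle+|q|^2|\psi|^2=0 .
\end{align*}
Next let $\omega=e_1\cdot e_2$. It is skew-symmetric, with $\omega^2=-1$, $\omega e_1=e_2$ and $\omega e_2=-e_1$. The relation $e_\al\cdot q^\al=0$ gives $\omega q^2=q^1$ and $\omega q^1=-q^2$. Moreover $\langle SR(\psi),\omega\psi\rangle=0$, since $R_{ijkl}\langle\psi^j,\psi^l\rangle$ is symmetric in $i,k$ and $\langle\omega\psi^i,\psi^k\rangle$ is skew. Using \eqref{EL} again, we find
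\[
 \Theta_{12}-\Theta_{21}=-\langle\psi,\omega\D\psi\rangle-4\langle\omega\Pi,\psi\rangle=-6\langle\omega\Pi,\psi\rangle .
\]
This vanishes by \eqref{crit} with $s^\al=\omega q^\al$, a permitted choice because $\omega$ anticommutes with $e_1$ and $e_2$.

So $\Theta$ is symmetric and trace-free, and $\p_\al\Theta_{\al\be}=0$ is the Cauchy--Riemann system for
$T=\frac12(\Theta_{11}-\Theta_{22})-i\Theta_{12}$. The term $L\delta_{\al\be}$ drops out of $T$, and \eqref{TH} follows.
\end{proof}

\section{Area inequality and concentration of energy}

\subsection{}
We begin with the area inequality and the energy bound that it implies.

\begin{proof}[Proof of Theorem \ref{area}]
Put $X_\al=\Gamma_\al*f$. Since $\Gamma\in L^1+L^\infty$, these integrals converge absolutely at almost every $x$. At such a point, the antisymmetry of $f(a)\wedge f(b)$ gives
\[
 X_1(x)\wedge X_2(x)=\frac12\iint\det\big(\Gamma(x-a),\Gamma(x-b)\big)\,f(a)\wedge f(b)\dd a\dd b .
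\]
For $a\ne b$, a similarity of the plane takes $a$ to $0$ and $b$ to $e_1$, and this change of variables shows that
\[
 \int_{\R^2}\big|\det\big(\Gamma(x-a),\Gamma(x-b)\big)\big|\dd x=\frac1{4\pi^2}\int_{\R^2}\frac{|x_2|}{|x|^2\,|x-e_1|^2}\dd x .
\]
The last integrand is $O(|x|^{-1})$ near $0$, $O(|x-e_1|^{-1})$ near $e_1$, and $O(|x|^{-3})$ at infinity. So the integral is a finite number independent of $a$ and $b$, and Tonelli's theorem completes the proof.
\end{proof}

To apply the theorem we write $\na\phi$ as a potential plus an error. Let $P$ be the orthogonal projection of $L^2(\R^2,\R^2)$ onto the closure of the gradients of test functions, and let $P^\perp=1-P$. Both act componentwise on $\R^K$-valued vector fields. For $Y\in C_c^\infty$ the Fourier transform gives $PY=\Gamma*\diverg Y$. Given a smooth solution of \eqref{flat} and a test function $\eta$ on its domain, we have
\[
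 \diverg(\eta\na\phi)=\eta F+\na\eta\cdot(\na\phi-V)+\diverg(\eta V),\qquad P^\perp\na(\eta\phi)=0 .
\]
Hence
\begin{equation}\label{rep}
 \eta\na\phi=\Gamma*\big(\eta F+\na\eta\cdot(\na\phi-V)\big)+P(\eta V)-P^\perp(\phi\na\eta).
\end{equation}

We now fix the class of sequences to be studied. Let $\Omega\subset\R^2$ be open. Consider critical triples $(\phi_k,\psi_k,\chi_k)$ on open sets $\Omega_k\subset\Omega$, where each compact subset of $\Omega$ lies in $\Omega_k$ for large $k$, and suppose that
\begin{equation}\label{bounded}
 \sup_k\int_{\Omega_k}\rho_k\dd x<\infty,\qquad \chi_k\to\chi\quad\text{in }L^4_{loc}(\Omega).
\end{equation}
The index $k$ on $\rho,F,G,V,T$ refers to the $k$-th triple. By \eqref{growth}, and \eqref{CZ} applied to $\eta\psi_k$, the spinors are bounded in $W^{1,4/3}_{loc}$. After passing to a subsequence, we can therefore arrange the following:
\begin{itemize}
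\item $(\phi_k,\psi_k)$ converges to a pair $(\phi,\psi)$ weakly in $W^{1,2}_{loc}\times W^{1,4/3}_{loc}$, strongly in $L^2_{loc}$, and almost everywhere;
\item $|\na\phi_k|^2\dd x$ and $|\psi_k|^4\dd x$ converge weakly to finite Radon measures $\nu_1$ and $\nu_2$ on $\Omega$.
\end{itemize}
A sequence with \eqref{bounded} and these two properties is called \emph{admissible}. Its limit $\phi$ takes values in $N$, and $\psi$ is tangent to $N$ along $\phi$. We write $\mu=\nu_1+\nu_2+|\chi|^4\dd x$ for the limit of $\rho_k\dd x$, and $o(1)$ for quantities that tend to zero as $k\to\infty$.

\begin{lemma}\label{key}
Consider an admissible sequence, a number $m\in[0,1]$, and measurable sets $A_k$ in a fixed compact subset of $\Omega$ with $|A_k|\to0$. Suppose that there are $f_k\in L^1(\R^2,\R^K)$ with
\begin{equation}\label{hyp1}
 \|f_k\|_{L^1}\le Cm+o(1),\qquad \|\na\phi_k-\Gamma*f_k\|_{L^2(A_k)}=o(1),
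\end{equation}
and that
\begin{equation}\label{hyp2}
 \|\psi_k\|_{L^4(A_k)}+\|\na\psi_k\|_{L^{4/3}(A_k)}\le Cm^{3/4}+o(1).
\end{equation}
Then $\int_{A_k}\rho_k\dd x\le Cm^{3/2}+o(1)$.
\end{lemma}

\begin{proof}
We drop the index $k$ for a moment, and put $X=\Gamma*f$ and $W=\na\phi-X$. Pointwise,
\[
 |\na\phi|^4=|H|^2+4|\p_1\phi\wedge\p_2\phi|^2,\qquad
 |\p_1\phi\wedge\p_2\phi|\le|X_1\wedge X_2|+|W||\na\phi|+|W|^2 .
\]
Together with \eqref{TH} and Young's inequality, this gives
\[
 |\na\phi|^2\le C\big(|X_1\wedge X_2|+|\psi||\na\psi|+|W|^2+|T|+|\chi|^2|\psi|^2\big).
\]
Integrate over $A_k$. The first term contributes at most $Cm^2+o(1)$ by Theorem \ref{area}, the second at most $Cm^{3/2}+o(1)$ by \eqref{hyp2}, and the third $o(1)$. The functions $T_k$ are bounded in $L^1_{loc}$ by \eqref{TH}. Being holomorphic, they are locally uniformly bounded, so the fourth term contributes $o(1)$. So does the fifth, because $\|\chi_k\|_{L^4(A_k)}\to0$ by \eqref{bounded}. Finally, $\int_{A_k}|\psi_k|^4+|\chi_k|^4\dd x\le Cm^3+o(1)$.
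\end{proof}

\subsection{}
The first application of Lemma \ref{key} is to the set where the sequence is far from its limit.

\begin{prop}\label{atoms}
There is $\vep_1=\vep_1(N)>0$ such that, for every admissible sequence, each atom of $\mu$ has mass at least $\vep_1$. Outside the finite set $\cS$ of atoms, $(\phi_k,\psi_k)\to(\phi,\psi)$ strongly in $W^{1,2}_{loc}\times L^4_{loc}$. The limit solves \eqref{flat} on $\Omega$ in the sense of distributions, with gravitino $\chi$.
\end{prop}

\begin{proof}
Let $B$ be an open disk and $B'$ the concentric closed disk of twice the radius. Suppose that $B'\subset\Omega$ and $m:=\mu(B')\le1$; then $\int_{B'}\rho_k\dd x\le m+o(1)$. We claim that
\begin{equation}\label{loss}
 \limsup_{k\to\infty}\int_B h_k\dd x\le C\mu(B')^{3/2},\qquad\text{where }\ h_k=|\na\phi_k-\na\phi|^2+|\psi_k-\psi|^4 .
\end{equation}

Fix a test function $\eta$ supported in $B'$, with $0\le\eta\le1$ and $\eta=1$ on $B$. Put $f_k=\eta F_k$, so that $\|f_k\|_{L^1}\le Cm+o(1)$. By \eqref{rep}, on $B$ we have $\na\phi_k=\Gamma*f_k+W_k$, where
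\[
 W_k=\Gamma*\big(\na\eta\cdot(\na\phi_k-V_k)\big)+P(\eta V_k)-P^\perp(\phi_k\na\eta).
\]
Convolution with $\Gamma$ is a compact operator $L^s(B')\to L^s(B)$ for $s=1,2$, since on bounded sets $\Gamma$ is an $L^1$ limit of smooth kernels. Also, $V_k\to V$ in $L^2(B')$. To see this, write
\[
 V_k^\al-V^\al=2\langle q^\al_k-q^\al,\psi_k\rangle_S+2\langle q^\al,\psi_k-\psi\rangle_S,
\]
and in the second term approximate $q$ in $L^4$ by bounded functions. It follows that $(W_k)$ is precompact in $L^2(B)$ and $(\Gamma*f_k)$ is precompact in $L^1(B)$. In particular $\na\phi_k\to\na\phi$ in $L^1(B)$, so the sets
\[
 A_k=\{x\in B:\ |\na\phi_k-\na\phi|+|\psi_k-\psi|>1\}
\]
satisfy $|A_k|\to0$. Precompactness now gives $\|W_k\|_{L^2(A_k)}\to0$, which proves \eqref{hyp1}.

For the spinors we use
\[
 \pd\big(\eta(\psi_k-\psi)\big)=\eta G_k-\eta\pd\psi+\na\eta\cdot(\psi_k-\psi).
\]
In $L^{4/3}$, the first term on the right has norm at most $Cm^{3/4}+o(1)$. So does $\eta\pd\psi$, which is its weak limit, and the last term tends to zero. Now \eqref{CZ} gives \eqref{hyp2}, because the norms of the fixed functions $\psi$ and $\na\psi$ on $A_k$ tend to zero.

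By Lemma \ref{key}, $\int_{A_k}h_k\dd x\le8\int_{A_k}(\rho_k+\rho)\dd x\le Cm^{3/2}+o(1)$. On $B\setminus A_k$ we have $h_k\le|\na\phi_k-\na\phi|+|\psi_k-\psi|$, whose integral tends to zero. This proves \eqref{loss}.

Let $p$ be an atom with $\mu(\{p\})<1$. For small disks $B$ centered at $p$,
\[
 \mu(\{p\})\le\liminf_{k\to\infty}\int_B\rho_k\dd x\le C\mu(B')^{3/2}+8\int_B\rho\dd x .
\]
Shrinking $B$ gives $\mu(\{p\})\le C\mu(\{p\})^{3/2}$. So all atoms have mass at least $\vep_1=\min(1,C^{-2})$, and there are finitely many.

Let $Z\subset\Omega\setminus\cS$ be compact. Cover it by the disks $B_j$ of radius $r$ centered at the points of a maximal $r$-separated subset of $Z$. The disks $B_j'$ have overlap bounded by an absolute constant, and $\max_j\mu(B_j')\to0$ as $r\to0$, since $Z$ contains no atom. For small $r$, summing \eqref{loss} gives
\[
 \limsup_{k\to\infty}\int_Zh_k\dd x\le C\mu(\Omega)\max_j\mu(B_j')^{1/2}.
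\]
Letting $r\to0$ proves strong convergence on $Z$.

The polynomial form of $F$ and $G$ now shows that $F_k\to F$ in $L^1_{loc}$ and $G_k\to G$ in $L^{4/3}_{loc}$ on $\Omega\setminus\cS$. So the limit solves \eqref{flat} there, and by Lemma \ref{point} in the Appendix it does so on $\Omega$.
\end{proof}

Proposition \ref{atoms} gives the identity of $\R^2$-valued measures
\begin{equation}\label{measure}
 (\nu_1,\nu_2)=\big(|\na\phi|^2,|\psi|^4\big)\dd x+\sum_{p\in\cS}\bfm(p)\,\delta_p,
 \qquad \bfm(p):=\big(\nu_1(\{p\}),\nu_2(\{p\})\big).
\end{equation}

\section{Energy identity}

It remains to express each $\bfm(p)$ through energies of spheres. We treat the two energies together, and put
\[
 \bE(\phi,\psi;U)=\Big(\int_U|\na\phi|^2\dd x,\ \int_U|\psi|^4\dd x\Big),\qquad \bE_k(U)=\bE(\phi_k,\psi_k;U).
\]
For such pairs of numbers, $|\cdot|$ denotes the $\ell^1$ norm, and we write $E_k(U)=|\bE_k(U)|$. The second application of Lemma \ref{key} shows that a neck cannot retain a small positive amount of energy.

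\begin{lemma}\label{neck}
There is $\vep_2=\vep_2(N)>0$ with the following property. Consider an admissible sequence, points $x_k\to p\in\Omega$, and radii with $0<2s_k<r_k\to0$. With all disks centered at $x_k$, put
\[
 A_k=B_{r_k}\setminus B_{2s_k},\qquad A_k^+=B_{2r_k}\setminus B_{r_k},\qquad A_k^-=B_{2s_k}\setminus B_{s_k}.
\]
If $E_k(A_k^\pm)\to0$ and $E_k(A_k)\to m<\vep_2$, then $m=0$.
\end{lemma}

\begin{proof}
Assume $m\le1$. Fix $\theta\in C_c^\infty(B_2(0))$ with $0\le\theta\le1$ and $\theta=1$ on $B_1(0)$, and set
\[
 \theta_k^+(x)=\theta\Big(\frac{x-x_k}{r_k}\Big),\qquad\theta_k^-(x)=\theta\Big(\frac{x-x_k}{s_k}\Big),\qquad\eta_k=\theta_k^+-\theta_k^- .
\]
Then $0\le\eta_k\le1$, $\eta_k=1$ on $A_k$, and $\eta_k=0$ outside $A_k^-\cup A_k\cup A_k^+$. The gradient $\na\eta_k$ is bounded in $L^2$ and vanishes outside $A_k^+\cup A_k^-$. By \eqref{bounded}, $\|\chi_k\|_{L^4(B_{2r_k})}\to0$, and hence $\|V_k\|_{L^2(B_{2r_k})}\to0$.

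Put $f_k=\eta_kF_k+\na\eta_k\cdot(\na\phi_k-V_k)$. From \eqref{growth} and H\"older's inequality we get
\[
 \|f_k\|_{L^1}\le Cm+o(1),\qquad
 \|\pd(\eta_k\psi_k)\|_{L^{4/3}}=\|\eta_kG_k+\na\eta_k\cdot\psi_k\|_{L^{4/3}}\le Cm^{3/4}+o(1).
\]
The second bound and \eqref{CZ} give \eqref{hyp2}. Let $c_k^\pm$ be the mean of $\phi_k$ on $A_k^\pm$. Since $P^\perp\na\theta_k^\pm=0$, the Poincar\'e inequality on annuli of ratio two yields
\[
 \|P^\perp(\phi_k\na\eta_k)\|_{L^2}\le\sum_\pm\|(\phi_k-c_k^\pm)\na\theta_k^\pm\|_{L^2}\le C\sum_\pm\|\na\phi_k\|_{L^2(A_k^\pm)}\to0 .
\]
Also $\|P(\eta_kV_k)\|_{L^2}\to0$, so \eqref{rep} gives \eqref{hyp1}. By Lemma \ref{key}, $m\le Cm^{3/2}$, and we take $\vep_2=\min(1,C^{-2})$.
\end{proof}

From now on $\vep=\min(\vep_1,\vep_2)$. By a \emph{bubble at $p$} we mean a smooth Dirac-harmonic map with curvature term on $\sph^2$, of positive energy, which in stereographic coordinates is the weak limit in $W^{1,2}_{loc}\times L^4_{loc}$ of the first two entries of
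\begin{equation}\label{rescale}
 (\tilde\phi_k,\tilde\psi_k,\tilde\chi_k)(x)=\big(\phi_k,\ \lambda_k^{1/2}\psi_k,\ \lambda_k^{1/2}\chi_k\big)(x_k+\lambda_kx)
\end{equation}
for some $x_k\to p$ and $\lambda_k\to0$. By Lemma \ref{conformal}, the rescaling \eqref{rescale} preserves critical triples and energies.

\begin{prop}\label{bubbles}
Let $p$ be an atom of $\mu$ for an admissible sequence. After passing to a subsequence, there are finitely many bubbles $(\sigma^l,\xi^l)$ at $p$ with $\bfm(p)=\sum_l\big(E(\sigma^l),E(\xi^l)\big)$.
\end{prop}

\begin{proof}
We prove the statement for all admissible sequences and all atoms with $|\bfm(p)|\le n\vep/2$, by induction on $n$. For $n=1$ there is no such atom, by Proposition \ref{atoms}. For the inductive step, let $p=0$ and $m=|\bfm(0)|\in[\vep,n\vep/2]$.

Choose a closed disk $\overline B_\delta(0)\subset\Omega$ that contains no other atom. Among the closed disks $D\subset\overline B_\delta(0)$ with
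\[
 E_k(D)\ge m-\vep/2,
\]
let $\overline B_{\lambda_k}(x_k)$ be one of least radius. Each fixed small disk about $0$ qualifies for large $k$. So a minimizer exists by compactness, and $0<\lambda_k\to0$. Every limit point of $(x_k)$ is an atom, so $x_k\to0$.

Consider the triples \eqref{rescale} on $B_{\delta/(2\lambda_k)}(0)$. By \eqref{bounded}, $\tilde\chi_k\to0$ in $L^4_{loc}(\R^2)$. Hence a subsequence is admissible on $\R^2$, with a limit $(\sigma,\xi,0)$ and atoms $y_1,\dots,y_J$ of masses $\tilde\bfm(y_j)$, where possibly $J=0$. By Proposition \ref{atoms}, $(\sigma,\xi)$ is a distributional solution of finite energy with zero gravitino. Transfer it to the punctured sphere by Lemma \ref{conformal}. By Lemma \ref{point} and Theorem \ref{regularity}, it extends to a smooth solution on $\sph^2$. So it is a bubble at $0$, unless its energy is zero.

By the minimality of $\lambda_k$, the rescaled pair has energy less than $m-\vep/2$ on $B_{1/2}(y_j)$ for large $k$. Therefore
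\[
 |\tilde\bfm(y_j)|\le m-\vep/2\le(n-1)\vep/2 .
\]
By induction, along a further subsequence each $\tilde\bfm(y_j)$ is a finite sum of energies of bubbles of the rescaled sequence. Composing the rescalings, we see that these are bubbles of the original sequence at $0$. It remains to show that
\[
 \mathbf d:=\bfm(0)-\bE(\sigma,\xi;\R^2)-\sum_j\tilde\bfm(y_j)
\]
vanishes. For fixed $r<\delta$ and fixed large $R$, formula \eqref{measure} for the two sequences gives
\begin{align*}
 \bE_k(B_r(x_k))&\to\bfm(0)+\bE(\phi,\psi;B_r(0)),\\
 \bE_k(B_{R\lambda_k}(x_k))&\to\bE(\sigma,\xi;B_R(0))+\sum_j\tilde\bfm(y_j).
\end{align*}
As $r\to0$ and $R\to\infty$, the right-hand sides tend to $\bfm(0)$ and $\bfm(0)-\mathbf d$. We can therefore let $r_k\to0$ and $R_k\to\infty$ so slowly that $s_k=R_k\lambda_k$ satisfies $s_k/r_k\to0$ and, for both $t=1$ and $t=2$,
\[
 \bE_k(B_{tr_k}(x_k))\to\bfm(0),\qquad \bE_k(B_{ts_k}(x_k))\to\bfm(0)-\mathbf d .
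\]
In the notation of Lemma \ref{neck}, this says that $E_k(A_k^\pm)\to0$ and $\bE_k(A_k)\to\mathbf d$. Moreover,
\[
 E_k(A_k)\le E_k(B_{r_k}(x_k))-E_k(B_{\lambda_k}(x_k))\le\vep/2+o(1).
\]
So $|\mathbf d|<\vep_2$, and Lemma \ref{neck} gives $\mathbf d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cover $M$ by finitely many isothermal coordinate disks. By Lemma \ref{conformal}, the given solutions become Euclidean critical triples satisfying \eqref{bounded} in each of them. Pass to a subsequence that is admissible in every chart. Then $(\phi_k,\psi_k)$ converges weakly in $W^{1,2}\times L^4$ on $M$. The limit $(\phi,\psi)$ is a distributional solution with gravitino $\chi$ by Proposition \ref{atoms}, and it is smooth by Theorem \ref{regularity}.

The energy measures do not depend on the chart, so $\nu_1$ and $\nu_2$ are defined on $M$ and \eqref{measure} holds globally. A point belongs to the blow-up set exactly when it has mass at least $\vep_0$ for $\nu_1+\nu_2$. For $0<\vep_0\le\vep$, this is the finite set of all atoms, by Proposition \ref{atoms}. Since $M$ is compact, taking total masses in \eqref{measure} gives
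\[
 \lim_{k\to\infty}\big(E(\phi_k),E(\psi_k)\big)=\big(E(\phi),E(\psi)\big)+\sum_{i=1}^I\bfm(p_i).
\]
Applying Proposition \ref{bubbles} at $p_1,\dots,p_I$ in turn yields both identities.
\end{proof}

\section{Appendix}

We include the standard cutoff argument that extends a distributional solution across a point; compare the appendices of \cite{Jos,JWZ}.

\begin{lemma}\label{point}
Let $B$ be a disk centered at $0$. Suppose that $(\phi,\psi,\chi)$, with $\phi$ taking values in $N$, solves \eqref{flat} in the sense of distributions on $B\setminus\{0\}$, and that $\rho\in L^1(B)$. Then $\phi\in W^{1,2}(B)$, $\psi\in W^{1,4/3}_{loc}(B)$, and \eqref{flat} holds on $B$.
\end{lemma}

\begin{proof}
Let $\theta_r(x)=\theta(x/r)$, with $\theta$ as in Lemma \ref{neck}, and let $v$ be a test function on $B$. Use $(1-\theta_r)v$ as a test function in the definition of the weak gradient of $\phi$ and in the two equations \eqref{flat}. Since $\|\na\theta_r\|_{L^2}$ does not depend on $r$, the terms containing $\na\theta_r$ are bounded by
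\[
 C\|v\|_{L^\infty}\,\big\||\phi|+|\na\phi|+|V|+|\psi|\big\|_{L^2(B_{2r}(0))},
\]
which tends to zero with $r$. The other terms converge by \eqref{growth} and dominated convergence. So $\phi\in W^{1,2}(B)$ and \eqref{flat} holds on $B$. For $\eta\in C_c^\infty(B)$ we then have $\pd(\eta\psi)\in L^{4/3}$, and \eqref{CZ}, applied to mollifications of $\eta\psi$, gives $\eta\psi\in W^{1,4/3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDH} L. Brink, P. Di Vecchia and P. Howe, \emph{A locally supersymmetric and reparametrization invariant action for the spinning string}, Phys. Lett. B \textbf{65} (1976), 471--474.

\bibitem{CJLW} Q. Chen, J. Jost, J. Li and G. Wang, \emph{Regularity theorems and energy identities for Dirac-harmonic maps}, Math. Z. \textbf{251} (2005), 61--84.

\bibitem{Del} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. \textbf{4} (1991), 553--586.

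\bibitem{DZ} S. Deser and B. Zumino, \emph{A complete action for the spinning string}, Phys. Lett. B \textbf{65} (1976), 369--373.

\bibitem{DT} W. Ding and G. Tian, \emph{Energy identity for a class of approximate harmonic maps from surfaces}, Comm. Anal. Geom. \textbf{3} (1995), 543--554.

\bibitem{Hit} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem{Jos} J. Jost, \emph{Two-dimensional geometric variational problems}, Wiley, Chichester, 1991.

\bibitem{Reg} J. Jost, E. Ke{\ss}ler, J. Tolksdorf, R. Wu and M. Zhu, \emph{Regularity of solutions of the nonlinear sigma model with gravitino}, Comm. Math. Phys. \textbf{358} (2018), 171--197; arXiv:1610.02289.

\bibitem{Sym} J. Jost, E. Ke{\ss}ler, J. Tolksdorf, R. Wu and M. Zhu, \emph{Symmetries and conservation laws of a nonlinear sigma model with gravitino}, J. Geom. Phys. \textbf{128} (2018), 185--198; arXiv:1703.06851.

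\bibitem{JLZ} J. Jost, L. Liu and M. Zhu, \emph{Geometric analysis of the action functional of the nonlinear supersymmetric sigma model}, MPI MIS preprint, 2015.

\bibitem{JWZ} J. Jost, R. Wu and M. Zhu, \emph{Energy quantization for a nonlinear sigma model with critical gravitinos}, Trans. Amer. Math. Soc. Ser. B \textbf{6} (2019), 215--244; arXiv:1702.03526.

\bibitem{LS} T. Lamm and B. Sharp, \emph{Global estimates and energy identities for elliptic systems with antisymmetric potentials}, Comm. Partial Differential Equations \textbf{41} (2016), 579--608.

\bibitem{LR} P. Laurain and T. Rivi\`ere, \emph{Angular energy quantization for linear elliptic systems with antisymmetric potentials and applications}, Anal. PDE \textbf{7} (2014), 1--41.

\bibitem{Lio} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), no. 1, 145--201.

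\bibitem{LYY} Q. Liu, Y. Yang and Z. You, \emph{Brody hyperbolicity and genus-zero isoperimetric inequalities}, arXiv:2612.15120.

\bibitem{MSh} V. Maz'ya and T. Shaposhnikova, \emph{A collection of sharp dilation invariant inequalities for differentiable functions}, arXiv:0802.3209.

\bibitem{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{Par} T. H. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. \textbf{44} (1996), 595--633.

\bibitem{PW} T. H. Parker and J. G. Wolfson, \emph{Pseudo-holomorphic maps and bubble trees}, J. Geom. Anal. \textbf{3} (1993), 63--98.

\bibitem{PR} M. Passare and H. Rullg{\aa}rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. \textbf{121} (2004), 481--507.

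\bibitem{Sch} S. Schochet, \emph{The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation}, Comm. Partial Differential Equations \textbf{20} (1995), 1077--1104.

\bibitem{Ste} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Sto} D. Stolyarov, \emph{Fractional integration of summable functions: Maz'ya's $\Phi$-inequalities}, arXiv:2109.08014.

\bibitem{Zha} L. Zhao, \emph{Energy identities for Dirac-harmonic maps}, Calc. Var. Partial Differential Equations \textbf{28} (2007), 121--138.

\end{thebibliography}

\end{document}
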